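\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Nt}{\widetilde{\mathbb N}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cum}{Cum}
\allowdisplaybreaks

\begin{document}

\title{\textsc{Level Curves of Time-Dependent Spherical Random Fields:\\ Limit Laws at All Levels and for All Memory Parameters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time integral of the length of the $u$-level curves of an isotropic, stationary Gaussian field on $\Sp\times\R$. For every level and every bounded sequence of memory exponents, we find the asymptotic variance and prove a functional limit theorem. This completes a non-central limit theorem of Marinucci, Rossi and Vidotto. At a Berry cancellation level, the cancelled multipole first reappears in the third, fourth or sixth Wiener chaos, or its memory has no effect on the limit law; we determine which case occurs. If no multipole attains the strongest effective memory, the limit is Gaussian even under long range dependence. For arbitrary temporal covariances tending to zero, we obtain the order of the variance, a reduction to an explicit polynomial of degree at most six, and a necessary and sufficient condition for the Central Limit Theorem.
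\end{abstract}

\section{Background and notation}

The length of the level curves of a Gaussian field is often governed by its second Wiener chaos. At special levels that term vanishes and the variance drops. This is Berry's cancellation, which is well understood for random spherical harmonics of high degree \cite{Wig,MRW}. Marinucci, Rossi and Vidotto \cite{MRV} found a version of it for spherical fields observed over a long time. They proved a Rosenblatt-type limit theorem when the second chaos dominates, the strongest memory is carried by finitely many multipoles, and a gap separates it from the memory of the others. At the cancellation levels their normalizing constant is zero and no limit law is identified.

Our aim is to remove all these restrictions. The main step is to determine which products of multipoles can occur in the chaos expansion of the length.

\subsection{Time-dependent spherical random fields}

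The following assumption is in force throughout.

\begin{condition}\label{basic}
$Z=\{Z(x,t):x\in\Sp,\ t\in\R\}$ is a centered Gaussian field of unit variance, not constant in $x$, with a.s.\ $C^1$ paths. Its covariance $\E[Z(x,t)Z(y,s)]$ is a continuous function of $(\langle x,y\rangle,t-s)$.
\end{condition}

Let $E_\ell$ be the space of real spherical harmonics of degree $\ell$, with orthonormal basis $(Y_{\ell m})_{|m|\le \ell}$ and eigenvalue $\lambda_\ell=\ell(\ell+1)$. We write $h_\ell$ for the projection of a function $h$ on $E_\ell$, and $P_\ell$ for the Legendre polynomials. The covariance of $Z$ equals $\sum_\ell\frac{2\ell+1}{4\pi}C_\ell(t-s)P_\ell(\langle x,y\rangle)$, with each $C_\ell$ continuous and positive semidefinite \cite{BP}. Put
\[
c_\ell=C_\ell(0),\qquad \Nt=\{\ell:c_\ell>0\},\qquad r_\ell=C_\ell/c_\ell\quad(\ell\in\Nt).
\]
The letter $j$ denotes a pair $(\ell,m)$ with $\ell\in\Nt$, and $c_j=c_\ell$, $r_j=r_\ell$, and so on. Then
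\[
Z(x,t)=\sum_j\sqrt{c_j}\,\xi_j(t)Y_j(x),
\]
where the $\xi_j$ are independent stationary Gaussian processes with covariances $r_j$. The spatial gradient $\nabla Z(x,t)$ is independent of $Z(x,t)$ and has covariance $\frac\Lambda2\mathrm{Id}$, where
\[
\Lambda=\sum_\ell\frac{2\ell+1}{4\pi}c_\ell\lambda_\ell\in(0,\infty).
\]
In the notation of \cite{MRV}, $\Lambda=2\sigma_1^2$.

\textbf{Some conventions.} Positive constants $c,C$ may depend on the field and the level. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $ca\le b\le Ca$. For a function $g$ on $\R$, set $\langle g\rangle_T=\int_{[0,T]^2}g(t-s)\,dt\,ds$. The arrow $\Rightarrow$ denotes convergence in law in $C[0,1]$ as $T\to\infty$.

\subsection{Time dependence properties}

We use one of two hypotheses. The second implies the first.

\begin{condition}\label{mixing}
For each $\ell\in\Nt$, $r_\ell(\tau)\to0$ as $\tau\to\infty$.
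\end{condition}

\begin{condition}\label{power}
There is a bounded sequence of positive numbers $(\beta_\ell)_{\ell\in\Nt}$ such that $\sup_{\ell\in\Nt}|\tau^{\beta_\ell}r_\ell(\tau)-1|\to0$ as $\tau\to\infty$.
\end{condition}

Assumption \ref{power} contains the model of \cite{MRV}. There the label $\beta_\ell=1$ stands for a fixed decay exponent $\alpha\ge2$, whereas here $\beta_\ell$ is always the actual exponent. We do not assume that $c_0>0$, that $\inf\beta_\ell$ is attained or positive, or that the exponents have a gap.

\section{Main Results}

\subsection{The average boundary length process}

Fix $u\in\R$. With $\mathcal H^1$ the one-dimensional Hausdorff measure, define
\[
\mathcal L_u(t)=\mathcal H^1\{x:Z(x,t)=u\},\qquad
\mathcal C_T(u)=\int_0^T\big(\mathcal L_u(t)-\E\mathcal L_u(t)\big)\,dt,
\]
\[
R(\tau)=\Cov(\mathcal L_u(0),\mathcal L_u(\tau)),\qquad V(T)=\Var\mathcal C_T(u)=\langle R\rangle_T .
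\]
We exclude the trivial case $\Nt=\{1\}$, $u=0$, where the level curve is always a great circle. The next lemma is proved in Appendix \ref{app-int}.

\begin{lemma}\label{mean}
There is a Borel function $F$ with $\mathcal L_u(t)=F(\xi(t))$, and $\E\mathcal L_u(t)^3<\infty$. For $h\in C^1(\Sp)$,
\begin{equation}\label{Phi}
\Phi(h):=\E\,\mathcal H^1\{x:Z(x,0)+h(x)=u\}=K\int_{\Sp}e^{uh-h^2/2}\,\Psi\Big(\frac{|\nabla h|^2}{\Lambda}\Big)dx .
\end{equation}
Here $K=\frac12\sqrt{\pi\Lambda}\,\phi(u)$, $\phi$ is the standard Gaussian density, and
\[
\Psi(z)={}_1F_1(-\tfrac12;1;-z)=1+\frac z2-\frac{z^2}{16}+\frac{z^3}{96}-\cdots .
\]
\end{lemma}

Let $\Phi_q$ be the homogeneous Taylor term of degree $q$ of $\Phi$, and $\mathrm d\Phi_q(h)[g]$ its derivative at $h$ in the direction $g$. By Green's identity,
\begin{equation}\label{Phi12}
\Phi_1(h)=Ku\int_{\Sp}h,\qquad
\Phi_2(h)=\frac K2\sum_\ell b_\ell\int_{\Sp}h_\ell^2,\qquad
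b_\ell:=u^2-1+\frac{\lambda_\ell}{\Lambda}.
\end{equation}
The coefficients $b_\ell$ were found in \cite{MRV}. At most one $\ell\in\Nt$ has $b_\ell=0$. We call it the \emph{cancelled multipole} $\ell_\circ$, and shorten the subscript $\ell_\circ$ to $\circ$.

\begin{definition}\label{rank}
Define $p$ and $\nu$ by the following table.
\[
\begin{array}{l|c|c}
 & p&\nu\\ \hline
u\ne0,\ \ell_\circ\text{ even}&3&4\\
u\ne0,\ \ell_\circ\text{ odd};\quad\text{or }u=0,\ \ell_\circ\ge3&4&4\\
u=0,\ \ell_\circ=2&6&6\\
u=0,\ \ell_\circ=1;\quad\text{or no multipole is cancelled}&\infty&2
\end{array}
\]
The rank of $\ell\in\Nt$ is $q_\ell=1$ if $\ell=0$ and $u\ne0$. In all other cases, $q_\ell=p$ if $\ell=\ell_\circ$ and $q_\ell=2$ if $\ell\neq\ell_\circ$.
\end{definition}

We shall also use the continuous nonnegative functions
\[
S(\tau)=\sum_\ell(2\ell+1)b_\ell^2C_\ell(\tau)^2,\qquad
D(\tau)=S(\tau)+\mathbf 1_{\{p<\infty\}}\,r_\circ(\tau)^\nu .
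\]
If $S(0)=0$, then $\Nt=\{\ell_\circ\}$, so $u=0$ and $\ell_\circ\ge2$. Hence $D(0)>0$ in all cases.

We regard a polynomial $Q(h)$ as a polynomial in the coordinates $\theta_j$ of $h=h_\theta=\sum_j\sqrt{c_j}\theta_jY_j$. Its Wick version $\wick{Q(Z(\cdot,t))}$ is obtained by replacing each monomial $\theta^\bn=\prod_j\theta_j^{n_j}$ by $H_\bn(\xi(t))=\prod_jH_{n_j}(\xi_j(t))$, where $H_n$ is the monic Hermite polynomial. Infinite sums are taken in $L^2$.

\subsection{Statement of main results}

Under Assumption \ref{power}, the relevant exponent and multipoles are
\[
\kappa=\inf_{\ell\in\Nt}q_\ell\beta_\ell\in[0,\infty),\qquad
\mathcal I=\{\ell\in\Nt:q_\ell\beta_\ell=\kappa\}.
\]
The set $\mathcal I$ may be empty, finite or infinite. Put
\begin{equation}\label{Q}
Q(h)=\sum_{\ell\in\mathcal I}\Phi_{q_\ell}(h_\ell)
+\mathbf 1_{\{\ell_\circ\in\mathcal I,\ p\in\{4,6\}\}}\sum_{\ell\in\mathcal I:\,q_\ell=2}\mathrm d\Phi_{1+p/2}(h_\circ)[h_\ell],
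\end{equation}
and $W=\Var\big(\wick{Q(Z(\cdot,0))}\big)$. We shall see that $W$ is finite, and positive exactly when $\mathcal I\ne\emptyset$.

\subsubsection{Long range dependence}

\begin{definition}\label{limit}
Let $\kappa<1$. For $j=(\ell,m)$ with $\ell\in\mathcal I$, let $B_j$ be independent fractional Brownian motions with $\E[B_j(a)B_j(b)]=\int_0^a\int_0^b|t-s|^{-\beta_j}ds\,dt$. For $t\in[\frac iM,\frac{i+1}M)$ put $\zeta_j^M(t)=M\big(B_j(\frac{i+1}M)-B_j(\frac iM)\big)$. If $\sum_jn_j\beta_j=\kappa$, set
\[
\mathcal X_\bn(s)=L^2\text{-}\lim_{M\to\infty}\int_0^s\wick{\prod_j\zeta_j^M(t)^{n_j}}\,dt,
\]
where the colons denote the Wick product. The process $\mathcal X_Q$ is obtained from $Q$ by replacing each $\theta^\bn$ by $\mathcal X_\bn$.
\end{definition}

The existence of these limits is checked in Section \ref{sec-power}. The monomial $\theta_j^2$ gives a multiple of the Rosenblatt process \cite{DM,Ta}.

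\begin{theorem}\label{long}
Let Assumption \ref{power} hold with $\kappa<1$. Then $R$ is regularly varying of index $-\kappa$, and
\[
V(T)\sim\frac{2\,T^2R(T)}{(1-\kappa)(2-\kappa)} .
\]
\begin{enumerate}
\item[(a)] If $\mathcal I\ne\emptyset$, then $R(T)\sim WT^{-\kappa}$ and
\[
T^{\kappa/2-1}\,\mathcal C_{sT}(u)\Rightarrow\mathcal X_Q(s).
\]
The variable $\mathcal X_Q(1)$ is Gaussian if and only if $\mathcal I=\{0\}$ and $u\ne0$.
\item[(b)] If $\mathcal I=\emptyset$, then $R(T)\sim\frac12K^2S(T)=o(T^{-\kappa})$ and $\mathcal C_{sT}(u)/\sqrt{V(T)}\Rightarrow B(s)$, where $B$ is a standard fractional Brownian motion of Hurst index $1-\kappa/2$. For $\kappa=0$ this means $B(s)=sB(1)$.
\end{enumerate}
\end{theorem}

Three situations illustrate the statement.

\begin{enumerate}
\item \textbf{Quadratic limits.} If $\mathcal I\neq\emptyset$ and $q_\ell=2$ on $\mathcal I$, then $\mathcal X_Q$ is a finite or infinite sum of independent Rosenblatt processes, and
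\begin{equation}\label{W2}
W=\frac{K^2}2\sum_{\ell\in\mathcal I}(2\ell+1)b_\ell^2c_\ell^2 .
\end{equation}
This case contains the long memory theorem of \cite{MRV}.

\item \textbf{Cancellation levels.} Every row of the table occurs. Given $|u|<1$ and $\ell_\circ\ge1$, take $\Nt=\{0,\ell_\circ,\ell'\}$ with $\ell'$ large, and choose the $c_\ell$ so that $\Lambda=\lambda_{\circ}/(1-u^2)$. Let $r_\ell(\tau)=(1+\tau^2)^{-\beta_\ell/2}$ with $\beta_\circ=\beta<1/6$ and $\beta_0=\beta_{\ell'}=2$. At levels other than $\pm u$ the variance has order $T^{2-2\beta}$. At $u$, the four rows give
\[
T^{2-3\beta},\qquad T^{2-4\beta},\qquad T^{2-6\beta},\qquad T,
\]
the last by Theorem \ref{short} below.

\item \textbf{No minimum.} If $\Nt$ is infinite and $\beta_\ell=\beta+1/(\ell+1)$ with $0\le\beta<1/2$, part (b) applies at every level. The second chaos dominates and has long memory, but the limit is Gaussian.
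\end{enumerate}

\subsubsection{Critical and short range dependence}

\begin{theorem}\label{short}
Let Assumption \ref{power} hold with $\kappa\ge1$. Then $V(T)\sim2T\int_0^TR(\tau)\,d\tau$, and $\mathcal C_{sT}(u)/\sqrt{V(T)}$ converges in law in $C[0,1]$ to a standard Brownian motion. If $\kappa>1$, then $V(T)/T$ has a finite positive limit. If $\kappa=1$, then $V(T)/(T\log T)\to2W$.
\end{theorem}

Theorems \ref{long} and \ref{short} together cover all levels and all exponents.

\subsubsection{Arbitrary temporal covariances}

The last result allows slowly varying factors, oscillating covariances and arbitrarily slow decay. Define the \emph{principal part}
\begin{equation}\label{Pi}
\Pi(h)=\Phi_1(h)+\Phi_2(h)+\mathbf 1_{\{p<\infty\}}\Big(\sum_{q=p}^{\nu}\Phi_q(h_\circ)+\mathrm d\Phi_{1+\nu/2}(h_\circ)[h-h_\circ]\Big).
\end{equation}
We write $Y[q]$ for the projection of $Y$ on the $q$-th Wiener chaos, and $\Cum_4$ for the fourth cumulant.

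\begin{theorem}\label{general}
Let Assumption \ref{mixing} hold.
\begin{enumerate}
\item[(i)] For $T\ge1$, $\ V(T)\asymp u^2\langle C_0\rangle_T+\mathbf 1_{\{p=3\}}\langle r_\circ^3\rangle_T+\langle D\rangle_T\ge cT$.
\item[(ii)] If $V(T)/T\to\infty$, then $\E\big|\mathcal C_T(u)-\int_0^T\wick{\Pi(Z(\cdot,t))}\,dt\big|^2=o(V(T))$.
\item[(iii)] $\mathcal C_T(u)/\sqrt{V(T)}$ converges in law to $\mathcal N(0,1)$ if and only if
\[
\Cum_4\big(\mathcal C_T(u)[q]\big)=o\big(V(T)^2\big)\qquad\text{for }2\le q\le\nu .
\]
\end{enumerate}
\end{theorem}

\subsection{Structure of the paper}

Section \ref{sec-disc} relates these results to earlier work. Section \ref{sec-chaos} computes the ranks and bounds the terms outside $\Pi$. Section \ref{sec-gauss} contains the tools for Gaussian limits, and Sections \ref{sec-general} and \ref{sec-power} prove the theorems. The appendices deal with integrability and tightness.

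\section{Discussion}\label{sec-disc}

\subsection{A comparison with the long memory literature}

The closest work is \cite{MRV}; our comments refer to its arXiv version. Let $\beta^\star<\beta^{\star\star}$ be the two smallest exponents among the multipoles $\ell\ge1$, which are assumed there to exist. That paper obtains the limit law at $s=1$ when $2\beta^\star<\min(\beta_0,1)$, finitely many multipoles attain $\beta^\star$, and one of them is not cancelled. It also states a Central Limit Theorem for a short memory monopole and $2\beta^\star>1$.

Our results correct it in two places. First, its variance constant has $(2\ell+1)^2$ where \eqref{W2} has $2\ell+1$: the factor $(2\ell+1)^{-1}$ from the double integral of $P_\ell^2$ is lost there. Second, it asserts without proof that the third chaos dominates at a cancellation level when $3\beta^\star<2\beta^{\star\star}$. The examples after Theorem \ref{long} show that this fails for odd $\ell_\circ$ and for $u=0$. The later paper \cite{CMV}, on cointegration of these functionals, sets the cancellation case aside. The excursion area is treated in \cite{MRV21}, where a third chaos limit already appears.

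Non-central limit theorems go back to \cite{DM,Ta}, and to \cite{Ar} for Gaussian vectors. D\"uker, Ruiz-Medina and Zoubouloglou \cite{DRZ} recently proved one for Hilbert-valued Gaussian sequences with coordinate-dependent memory, and applied it to the excursion area. They assume that the exponents are bounded away from zero, and that the smallest total exponent of a nonzero Hermite term is attained and less than one. Once the dominant terms are known, the passage to the limit in Theorem \ref{long}(a) is a continuous-time counterpart of their result. What is new in that case is the identification of those terms for the length. Theorems \ref{long}(b), \ref{short} and \ref{general} go beyond their hypotheses. The case $\kappa>1$ is of Breuer--Major type \cite{BM}.

\subsection{A comparison with the high-energy regime}

For random spherical harmonics of diverging degree, the nodal length is dominated by its fourth chaos \cite{MRW}; general chaos formulas are given in \cite{ST}. Here the cancelled degree is fixed, so we need exact non-vanishing statements. Taking $\Nt=\{\ell\}$ in Proposition \ref{structure} shows that the fourth chaos of the nodal length is nonzero exactly when $\ell\ge3$. For $\ell=2$ it vanishes because $E_2$ has only one rotation-invariant quartic form, up to scaling. For $\ell=1$ the length is constant and its first variation also vanishes, because great circles are geodesics.

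\section{Proofs of the main results}

\subsection{The Wiener chaos expansion}\label{sec-chaos}

Write $F=\sum_\bn f_\bn H_\bn$ in $L^2$. For finitely supported $\theta$, the Cameron--Martin formula and the generating function of the Hermite polynomials give
\[
\Phi(h_\theta)=\E\big[F(\xi(0))\,e^{\theta\cdot\xi(0)-|\theta|^2/2}\big]=\sum_\bn f_\bn\theta^\bn .
\]
Thus $\mathcal L_u(t)[q]=\wick{\Phi_q(Z(\cdot,t))}$. This is a form of Stroock's formula \cite{St}.

The \emph{type} of $\bn\ne0$ is $\bk=(k_\ell)$, where $k_\ell=\sum_mn_{\ell m}$. Put $|\bk|=\sum_\ell k_\ell$ and $k'=|\bk|-k_\circ$, with $k_\circ=0$ if no multipole is cancelled. Let $e_\ell$ denote the unit vectors. Let $w_\bk$ be the sum of $\bn!f_\bn^2$ over all $\bn$ of type $\bk$, and call $\bk$ \emph{active} if $w_\bk>0$. With $r^\bk=\prod_\ell r_\ell^{k_\ell}$, we have $\E[H_\bn(\xi(0))H_{\bn'}(\xi(\tau))]=\mathbf 1_{\{\bn=\bn'\}}\bn!\,r^\bk(\tau)$. Therefore
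\begin{equation}\label{R}
R=\sum_\bk w_\bk r^\bk,\qquad V(T)=\sum_\bk w_\bk\langle r^\bk\rangle_T,\qquad\sum_\bk w_\bk<\infty .
\end{equation}
Each $\langle r^\bk\rangle_T$ is nonnegative. By \eqref{Phi12}, the only active types with $|\bk|\le2$ are $e_0$, when $u\ne0$ and $0\in\Nt$, and the $2e_\ell$ with $\ell\ne\ell_\circ$. They contribute $4\pi K^2u^2C_0$ and $\frac12K^2S$ to $R$, respectively.

\subsubsection{The projections on the cancelled multipole}

\begin{proposition}\label{structure}
Every active type with $|\bk|\ge2$ satisfies
\begin{equation}\label{newton}
\frac{k'}2+\frac{k_\circ}p\ge1 .
\end{equation}
If $p<\infty$, the types $pe_\circ$ and $\nu e_\circ$ are active.
\end{proposition}

\begin{proof}
We may assume that $\ell=\ell_\circ$ exists, so $\lambda_\ell=(1-u^2)\Lambda$. All integrals without a domain are over $\Sp$.

\emph{Step 1: degrees three and four.} From \eqref{Phi},
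\begin{align*}
\Phi_3(h)&=K\int\Big(\frac{u^3-3u}6h^3+\frac u{2\Lambda}h|\nabla h|^2\Big),\\
\Phi_4(h)&=K\int\Big(\frac{u^4-6u^2+3}{24}h^4+\frac{u^2-1}{4\Lambda}h^2|\nabla h|^2-\frac{|\nabla h|^4}{16\Lambda^2}\Big).
\end{align*}
For $h\in E_\ell$, Green's identity gives $\int h^n|\nabla h|^2=\frac{\lambda_\ell}{n+1}\int h^{n+2}$. Hence, on $E_\ell$,
\begin{equation}\label{34}
\Phi_3(h)=-\frac{Ku(u^2+3)}{12}\int h^3,\qquad
\Phi_4(h)=K\int\Big(\frac{1-2u^2-u^4}{24}h^4-\frac{|\nabla h|^4}{16\Lambda^2}\Big).
\end{equation}
For odd $\ell$, $\int h^3=0$ by antipodal symmetry. For $\ell=2n$, the classical formula for triple products of Legendre polynomials gives
\[
\int_{-1}^1P_{2n}^3=\frac{2\,((2n)!)^3((3n)!)^2}{(6n+1)!\,(n!)^6}>0 .
\]
So $\Phi_3\not\equiv0$ on $E_\ell$ exactly when $u\ne0$ and $\ell$ is even.

Next let $h$ be the isotropic Gaussian element of $E_\ell$ with unit pointwise variance. Then $\E h^4=3$ and $\E|\nabla h|^4=2\lambda_\ell^2$, so
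\begin{equation}\label{avg}
\E\,\Phi_4(h)=4\pi K\,\frac{1-2u^2-u^4-(1-u^2)^2}8=-\pi Ku^4 .
\end{equation}
Thus $\Phi_4\not\equiv0$ on $E_\ell$ when $u\ne0$.

In Steps 2--4 we take $u=0$. Then $\Lambda=\lambda_\ell$, and $\Phi_q=0$ for all odd $q$.

\emph{Step 2: $\ell\ge3$.} In spherical coordinates, take $h=\sin^\ell\vartheta\cos\ell\varphi$ and put $s=\sin^2\vartheta$. Then $|\nabla h|^2=\ell^2(s^{\ell-1}-h^2)$. The integrals $m_n=\int s^n$ satisfy $m_n=\frac{2n}{2n+1}m_{n-1}$. We get $\int h^4=\frac38m_{2\ell}$ and
\[
\int|\nabla h|^4=\ell^4\Big(m_{2\ell-2}-m_{2\ell-1}+\frac38m_{2\ell}\Big)=\frac{\ell^3(6\ell^2+\ell+1)}{3(2\ell-1)}\int h^4 .
\]
Substituting in \eqref{34},
\[
\Phi_4(h)=-\frac K{48}\,\frac{(\ell-1)(\ell-2)(2\ell+1)}{(\ell+1)^2(2\ell-1)}\int h^4\ne0 .
\]

\emph{Step 3: $\ell=2$.} Elements of $E_2$ have the form $h(x)=\langle Ax,x\rangle$ with $A$ symmetric and traceless. By rotation invariance, $\Phi_4(h)$ is a symmetric quartic form in the three eigenvalues of $A$. They sum to zero, so this form is a multiple of $(\operatorname{tr}A^2)^2$. By \eqref{avg} the multiple is zero.

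In degree six, with $z=|\nabla h|^2/6$,
\[
\Phi_6(h)=K\int\Big(-\frac{h^6}{48}+\frac{h^4z}{16}+\frac{h^2z^2}{32}+\frac{z^3}{96}\Big).
\]
Take $h=s\cos2\varphi$, so that $z=\frac23(s-h^2)$. In units of $4\pi/45045$, the integrals of $s^3$, $s^2h^2$, $sh^4$, $h^6$ are $20592$, $9152$, $6240$, $4800$. Therefore
\[
\Phi_6(h)=\frac{4\pi K}{45045}\Big(-100+60+\frac{184}9+\frac{196}9\Big)=\frac{16\pi K}{81081}\ne0 .
\]

\emph{Step 4: $\ell=1$.} Here $\Lambda=2$. For $h(x)=\langle a,x\rangle$ put $z=|\nabla h|^2/2=(|a|^2-h^2)/2$. Then $\nabla z=-h\nabla h$ and $\Delta h=-2h$. For any smooth $g$, integration by parts gives
\begin{align*}
\mathrm d\Phi(h)[g]&=K\int e^{-h^2/2}\big(\Psi'(z)\langle\nabla h,\nabla g\rangle-hg\Psi(z)\big)\\
&=2K\int g\,h\,e^{-h^2/2}\big(z\Psi''(z)+(1+z)\Psi'(z)-\tfrac12\Psi(z)\big).
\end{align*}
The last bracket is zero, by Kummer's equation for ${}_1F_1(-\frac12;1;\cdot)$. So $\mathrm d\Phi$ vanishes at every point of $E_1$, and no type with $k'\le1$ is active.

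\emph{Step 5: conclusion.} Inequality \eqref{newton} is trivial for $k'\ge2$, and Step 4 settles $p=\infty$. Let $p<\infty$. Steps 1--3 prove \eqref{newton} for $k'=0$, and show that $pe_\circ$ and $\nu e_\circ$ are active. If $k'=1$, then $k_\circ\ge2$ by \eqref{Phi12}, which suffices for $p\le4$. If $p=6$, then $|\bk|$ is even, so $k_\circ\ge3$.
\end{proof}

\subsubsection{Higher-order chaotic projections}

Call a type \emph{principal} if it occurs in $\Pi$. For $h\in E_\circ$, integration by parts writes $\mathrm d\Phi_{1+\nu/2}(h)[g]$ as the integral of $g$ against a polynomial of bounded degree. Hence $\Pi-\Phi_2$ contains only finitely many monomials.

The next bound is in the spirit of Arcones' inequality \cite{Ar}. It needs no uniformity of the $r_\ell$ in $\ell$.

\begin{proposition}\label{remainder}
Under Assumption \ref{mixing}, there is a function $\delta(\tau)\to0$ such that, for all large $\tau$,
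\[
\sum_{\bk\text{ not principal}}w_\bk|r^\bk(\tau)|\le\delta(\tau)D(\tau).
\]
\end{proposition}

\begin{proof}
Fix a measurable orthonormal frame on $\Sp$ and set $v_j=\sqrt{c_j}\,(Y_j,\nabla Y_j/\sqrt\Lambda):\Sp\to\R^3$. The entire function $A(y)=Ke^{uy_0-y_0^2/2}\Psi(y_1^2+y_2^2)$ is bounded by $Ce^{C|y|^2}$ on $\mathbb C^3$. Write its Taylor term of degree $q$ as $\langle A_q,y^{\otimes q}\rangle$, with $A_q$ a symmetric tensor. Cauchy's estimate on the polydisc of radius $\sqrt q$ gives $q!\|A_q\|^2\le C^q$.

By \eqref{Phi}, $\Phi_q(h_\theta)=\sum t_{j_1\dots j_q}\theta_{j_1}\cdots\theta_{j_q}$, where
\[
t_{j_1\dots j_q}=\int_{\Sp}\langle A_q,v_{j_1}(x)\otimes\dots\otimes v_{j_q}(x)\rangle\,dx .
\]
Also $w_\bk=q!\sum t_{j_1\dots j_q}^2$, the sum running over the ordered tuples of type $\bk$.

For a set $J$ of indices, let $M_J(x,y)=\sum_{j\in J}|r_j(\tau)|\,v_j(x)v_j(y)^\top$. Expanding the squares, we obtain, with Hilbert--Schmidt norms,
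\begin{align}
q!\sum_{j_1\in J_1,\dots,j_q\in J_q}t_{j_1\dots j_q}^2\prod_i|r_{j_i}(\tau)|
&=q!\iint\big\langle A_q,(M_{J_1}\otimes\dots\otimes M_{J_q})A_q\big\rangle\,dx\,dy\notag\\
&\le C^q\iint\prod_i\|M_{J_i}(x,y)\|\,dx\,dy.\label{tensor}
\end{align}
The addition formula gives $\sum_m|v_{\ell m}(x)|^2=\pi_\ell:=\frac{2\ell+1}{4\pi}c_\ell(1+\lambda_\ell/\Lambda)$, and $\sum_\ell\pi_\ell=2$. This justifies the interchange of sums and integrals. It also shows that, for every $J$,
\[
\|M_J(x,y)\|\le\varepsilon(\tau):=\sum_\ell\pi_\ell|r_\ell(\tau)|\longrightarrow0 .
\]
Let $J_\circ$ be the set of indices of the cancelled multipole, and $J'$ its complement. Then $\|M_{J_\circ}\|\le2|r_\circ(\tau)|$. The $v_j$ are orthogonal in $L^2(\Sp;\R^3)$, and $|b_\ell|\ge c(1+\lambda_\ell)$ for $\ell\in\Nt\setminus\{\ell_\circ\}$. Hence
\[
\iint\|M_{J'}\|^2\,dx\,dy=\sum_{\ell\ne\ell_\circ}(2\ell+1)(1+\lambda_\ell/\Lambda)^2C_\ell(\tau)^2\le CS(\tau).
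\]

By Proposition \ref{structure}, the active non-principal types form three classes, of which the last two are empty if $p=\infty$. We bound their contributions for large $\tau$.
\begin{itemize}
\item \emph{$k'\ge2$ and $|\bk|\ge3$.} Choose two positions with indices in $J'$ and apply \eqref{tensor}. The contribution is at most $\sum_{q\ge3}\binom q2C^q\varepsilon^{q-2}S\le C\varepsilon D$.
\item \emph{$k'=1$ and $k_\circ>\nu/2$.} By \eqref{tensor} and Cauchy--Schwarz, the contribution is at most
\[
\sum_{q\ge\nu/2+2}qC^q|r_\circ|^{q-1}\sqrt S\le C|r_\circ|^{1+\nu/2}\sqrt S\le C|r_\circ|D .
\]
\item \emph{$k'=0$ and $k_\circ>\nu$.} The contribution is at most $R(0)|r_\circ|^{\nu+1}\le C|r_\circ|D$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, (i) and (ii)]
Since $D$ is continuous and nonnegative with $D(0)>0$, we have $\langle D\rangle_T\ge cT$ for $T\ge1$. For the lower bound in (i), keep in \eqref{R} only the first two chaoses and, if $p<\infty$, the active types $pe_\circ$ and $\nu e_\circ$.

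For the upper bound, the remaining principal types are finitely many and have the form $\frac\nu2e_\circ+e_\ell$. They satisfy $|r^\bk|\le r_\circ^\nu+r_\ell^2\le CD$. By Proposition \ref{remainder}, the non-principal types contribute at most $CT+C\langle D\rangle_T$. This proves (i).

For a step function $\psi$ on $[0,1]$ and a centered $G\in L^2$, put
\[
X_T(G)=\frac1{\sqrt{V(T)}}\int_0^T\psi(t/T)\,G(\xi(t))\,dt .
\]
Suppose that $G$ is a sum of some of the non-principal terms $f_\bn H_\bn$. Bound its covariance by $\|G\|_2^2$ at lags below $\tau_0$, and by Proposition \ref{remainder} at larger lags. By (i), for all large $\tau_0$ and all $T\ge1$,
\begin{equation}\label{tail}
\Var X_T(G)\le C\|\psi\|_\infty^2\Big(\tau_0\|G\|_2^2\,\frac T{V(T)}+\sup_{\tau\ge\tau_0}\delta(\tau)\Big).
\end{equation}
Taking $\psi=1$, and letting $T\to\infty$ and then $\tau_0\to\infty$, proves (ii).
\end{proof}

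Since $T/V(T)$ is bounded, \eqref{tail} also shows that $\sup_{T\ge1}\Var X_T(G)\to0$ as $\|G\|_2\to0$, for $G$ of this form.

\subsection{Gaussian approximation}\label{sec-gauss}

In this section Assumption \ref{mixing} holds, and $\psi$ is a step function for which $\Var X_T(F-\E F)$ is bounded. We call centered variables $Y_T$ \emph{asymptotically Gaussian} if $\E e^{iaY_T}-e^{-a^2\Var(Y_T)/2}\to0$ for all $a\in\R$.

We use multiple integrals $I_q$ and contractions $\otimes_i$ as in \cite{NP}, over the Gaussian Hilbert space $\mathfrak H$ spanned by $Z$. If $G$ lies in the $q$-th chaos, then $X_T(G)=I_q(f_T)$ with $f_T$ symmetric. Call $G$ \emph{diffuse} if $\|f_T\otimes_if_T\|\to0$ for $1\le i<q$. By \cite[Lemma 5.2.4]{NP}, this is equivalent to $\Cum_4X_T(G)\to0$.

The quantity $\|f\otimes_if\|^{1/2}$ is the Schatten $4$-norm of $f$, viewed as an operator from $\mathfrak H^{\otimes i}$ to $\mathfrak H^{\otimes(q-i)}$. It is thus a norm, bounded by $\|f\|$. In particular, finite sums of diffuse elements are diffuse.

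\begin{lemma}\label{diffuse}
\begin{enumerate}
\item[(a)] If every term $f_\bn H_\bn$ of degree $q$ is diffuse, then so is $F[q]$.
\item[(b)] A term of type $\bk$ is diffuse if, for every decomposition $\bk=\bk^1+\bk^2$ into nonzero types, the functions $g_i=|r^{\bk^i}|$ satisfy
\[
\mathcal J_T:=\int_{[0,T]^2}\Big(\int_0^Tg_1(t-v)g_2(v-s)\,dv\Big)^2dt\,ds=o\big(V(T)^2\big).
\]
\item[(c)] The condition in (b) holds if $r_\ell\in L^{s_\ell}(\R)$ for some $s_\ell\in(0,\infty]$ with $\sum_\ell k_\ell/s_\ell\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $q\ge3$, only finitely many terms are principal. So \eqref{tail} approximates $X_T(F[q])$ by finite sums, uniformly in $T$. For $q=2$, the kernel is an orthogonal direct sum in which the block of multipole $\ell$ is repeated $2\ell+1$ times. Its part with $\ell>L$ therefore has Schatten $4$-norm at most $(2L+1)^{-1/4}\|f_T\|$. Its part with $\ell\le L$ is a finite sum. Let $T\to\infty$ and then $L\to\infty$.

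(b) The kernel of $H_\bn(\xi(t))$ is the symmetrization of $\bigotimes_j\xi_j(t)^{\otimes n_j}$. Expand the symmetrizations in $f_T\otimes_if_T$. Only the terms whose contracted indices match are nonzero. If these indices have type $\bk^1$, the squared norm of such a term is at most
\[
\frac C{V(T)^2}\int_{[0,T]^4}g_1(t_1-t_2)\,g_1(t_3-t_4)\,g_2(t_1-t_3)\,g_2(t_2-t_4)\,dt_1\cdots dt_4 .
\]
Integrating in $t_1$ and $t_4$ and using Cauchy--Schwarz bounds this by $C\mathcal J_T/V(T)^2$.

(c) By H\"older's inequality and $|r_\ell|\le1$, the functions $g_1,g_2$ lie in Lebesgue spaces with conjugate exponents in $[1,\infty]$. Both tend to zero at infinity. Hence $g_1*g_2$ is bounded and tends to zero at infinity. So $\mathcal J_T\le\langle(g_1*g_2)^2\rangle_T=o(T^2)$, while $V(T)\ge cT$.
\end{proof}

The next lemma is a version of results of Peccati--Tudor \cite{PT} and Nourdin--Rosi\'nski \cite{NR}.

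\begin{lemma}\label{split}
Let $n\ge0$ and suppose that $F[q]$ is diffuse for all $q>n$. Put $Y_T=\sum_{1\le q\le n}X_T(F[q])$ and $Y_T'=\sum_{q>n}X_T(F[q])$. Then
\[
\E e^{ia(Y_T+Y'_T)}=e^{-a^2\Var(Y'_T)/2}\,\E e^{iaY_T}+o(1),\qquad a\in\R .
\]
\end{lemma}

\begin{proof}
By \eqref{tail} we may truncate $Y_T'$ to finitely many chaoses. Let $\mathsf D$ be the Malliavin derivative and $\mathsf L$ the Ornstein--Uhlenbeck generator. Integration by parts gives
\[
\partial_b\,\E e^{i(aY_T+bY'_T)}=-\E\big[e^{i(aY_T+bY'_T)}\langle a\mathsf DY_T+b\mathsf DY'_T,-\mathsf D\mathsf L^{-1}Y'_T\rangle\big].
\]
Let $f_q$ be the kernel of $X_T(F[q])$. By the product formula, the inner product equals $b\Var Y'_T$ plus a finite combination of multiple integrals of contractions $f_q\otimes_if_{q'}$, with $q>n$, $q\ge q'\ge i\ge1$ and $i<q$. These tend to zero in $L^2$, because
\[
\|f_q\otimes_if_{q'}\|^2\le\|f_q\otimes_{q-i}f_q\|\,\|f_{q'}\|^2 .
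\]
Now solve the resulting differential equation between $b=0$ and $b=a$.
\end{proof}

\begin{lemma}\label{converse}
Let $Y_T=\sum_{q=1}^nI_q(f_{T,q})$, with $n$ fixed and symmetric kernels, have bounded variance and be asymptotically Gaussian. Then $\|f_{T,q}\otimes_if_{T,q}\|\to0$ for $1\le i<q\le n$.
\end{lemma}

\begin{proof}
By hypercontractivity all moments of $Y_T$ are bounded, so $\limsup_T\|Y_T\|_s\le\sqrt s$ for $s\ge2$. Inverting a Vandermonde matrix writes $Y_T[q]$ as a fixed linear combination of $e^{\mathsf L}Y_T,\dots,e^{n\mathsf L}Y_T$. The semigroup contracts $L^s$, so $\limsup_T\|Y_T[q]\|_s\le C\sqrt s$, with $C$ independent of $s$.

Let $I_q^{\rm dec}(f)$ be the integral of $f$ against independent copies $\mathsf W_1,\dots,\mathsf W_q$ of the Gaussian noise, one for each variable. The lower bound in Lata\l a's moment estimate \cite[Theorem 1]{La} implies
\[
\|I_q^{\rm dec}(f)\|_s\ge c(q)\,s\,\|f\|_{\rm op},\qquad s\ge2,
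\]
where $\|f\|_{\rm op}$ is the operator norm from $\mathfrak H^{\otimes i}$ to $\mathfrak H^{\otimes(q-i)}$. Evaluate $I_q(f)$ on the noise $q^{-1/2}\sum_a\epsilon_a\mathsf W_a$, multiply by $\epsilon_1\cdots\epsilon_q$, and average over the signs $\epsilon_a=\pm1$. The result is $q!\,q^{-q/2}I_q^{\rm dec}(f)$. Hence $\|I_q^{\rm dec}(f)\|_s\le C(q)\|I_q(f)\|_s$.

It follows that $\limsup_T\|f_{T,q}\|_{\rm op}\le C/\sqrt s$ for every $s\geq2$, so these operator norms tend to zero. Finally, $\|f\otimes_if\|\le\|f\|_{\rm op}\|f\|$.
\end{proof}

\subsection{Proof of Theorem \ref{general}(iii)}\label{sec-general}

Take $\psi=1$. We first show that $F[q]$ is diffuse for every $q>\nu$.

If $\int_\R D=\infty$, then $V(T)/T\to\infty$ by (i), and $\Var X_T(F[q])\to0$ by (ii). If $\int_\R D<\infty$, apply Lemma \ref{diffuse} with $s_\ell=2$ for $\ell\ne\ell_\circ$, and with $s_\circ=\nu$ if $p<\infty$ and $s_\circ=\infty$ otherwise. For active types of degree $q$, the inequality $\sum k_\ell/s_\ell\ge1$ is \eqref{newton} when $p\ne3$, and follows from $q>4$ when $p=3$.

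If the cumulant condition holds, all the $F[q]$ are therefore diffuse, and Lemma \ref{split} with $n=0$ gives the Central Limit Theorem. Conversely, if the Central Limit Theorem holds, Lemma \ref{split} with $n=\nu$ shows that $\sum_{1\le q\le\nu}X_T(F[q])$ is asymptotically Gaussian. Lemma \ref{converse} then gives the cumulant condition.\qed

\subsection{Proofs of Theorems \ref{long} and \ref{short}}\label{sec-power}

Tightness is proved in Appendix \ref{app-tight}. Here we treat the variances and the finite-dimensional distributions. Put $\beta(\bk)=\sum_\ell k_\ell\beta_\ell$.

\emph{Step 1: the dominant types.} By \eqref{Phi12} and Proposition \ref{structure}, every active type has $\sum_\ell k_\ell/q_\ell\ge1$. Thus
\[
\beta(\bk)\ge\kappa\sum_\ell k_\ell/q_\ell\ge\kappa .
\]
Moreover, $\beta(\bk)=\kappa$ exactly when $\bk$ is supported in $\mathcal I$ and $\sum k_\ell/q_\ell=1$. The active types with this property are those occurring in \eqref{Q}, and they are principal. So $W=\sum_{\beta(\bk)=\kappa}w_\bk<\infty$.

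Whenever $q_\ell<\infty$, the type $q_\ell e_\ell$ is active and principal. Hence $\kappa$ is the infimum of $\beta(\bk)$ over the active principal types, and $W>0$ if and only if $\mathcal I\ne\emptyset$.

\emph{Step 2: the variance.} For large $\tau$, all the $r_\ell(\tau)$ are positive. The principal terms of $R(\tau)$ then sum to at least $cD(\tau)$. They have degree at most six, so Proposition \ref{remainder} and the uniformity in Assumption \ref{power} give
\[
R(\tau)\sim\tau^{-\kappa}L(\tau),\qquad L(\tau)=\sum_{\bk\text{ principal}}w_\bk\tau^{\kappa-\beta(\bk)} .
\]
The function $L$ is nonincreasing and tends to $W$. For $\eta>0$, the terms with $\beta(\bk)>\kappa+\eta$ sum to $O(\tau^{-\eta})$, which is $o(L(\tau))$ by Step 1. So $\liminf_{\tau\to\infty}L(a\tau)/L(\tau)\ge a^{-\eta}$ for $a\ge1$, and $L$ is slowly varying. If $\mathcal I=\emptyset$, each single term is $o(R)$. As $\Pi-\Phi_2$ has finitely many terms, we then get $R\sim\frac12K^2S$.

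Now $V(T)=2\int_0^T\int_0^tR(\tau)\,d\tau\,dt$. The stated variance asymptotics follow from Karamata's theorem \cite[Section 1.5]{BGT}. When $R$ is integrable, its integral is positive because $V(T)\ge cT$. In all cases $V$ is regularly varying of index $\gamma=\max(2-\kappa,1)$. Since the increments are stationary, the covariance of $\mathcal C_{sT}(u)/\sqrt{V(T)}$ converges to that of a fractional Brownian motion of Hurst index $\gamma/2$. In particular, Section \ref{sec-gauss} applies to every step function $\psi$.

\emph{Step 3: Gaussian limits.} Suppose that $\kappa\ge1$ or $\mathcal I=\emptyset$. By Lemma \ref{diffuse}(a), Lemma \ref{split} with $n=0$, and the Cram\'er--Wold device, it suffices to show that each term of active type $\bk$ is diffuse.

If $\beta(\bk)>1$, use Lemma \ref{diffuse}(c) with $s_\ell=\beta(\bk)/\beta_\ell$.

Let $\beta(\bk)\le1$. In Lemma \ref{diffuse}(b) we have $g_i(\tau)\le C|\tau|^{-\alpha_i}$, with $\alpha_i>0$ and $\alpha_1+\alpha_2=\beta(\bk)$. For $s,t\in[0,1]$,
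\[
\int_0^1|t-v|^{-\alpha_1}|v-s|^{-\alpha_2}dv\le C\big(1+\big|\log|t-s|\big|\big).
\]
Rescaling gives $\mathcal J_T=O(T^{4-2\beta(\bk)})$. If $\beta(\bk)>\kappa$, this is $o(V(T)^2)$ by regular variation. Otherwise $\mathcal I\ne\emptyset$, so $\beta(\bk)=\kappa=1$ and $V(T)\sim2WT\log T$, and the same conclusion holds.

\emph{Step 4: the limit in Theorem \ref{long}(a).} Let $\kappa<1$ and $\mathcal I\ne\emptyset$. For $j=(\ell,m)$ with $\ell\in\mathcal I$, we have $\beta_j<1$. Put $\xi_j^{T,\infty}(t)=T^{\beta_j/2}\xi_j(Tt)$. Its covariance is bounded by $C|t-t'|^{-\beta_j}$, and converges to $|t-t'|^{-\beta_j}$ for $t\ne t'$. Let $\xi_j^{T,M}(t)$ be its average over the interval $[\frac iM,\frac{i+1}M)$ containing $t$.

The average of $|\cdot-t'|^{-\beta_j}$ over any interval containing $t$ is at most $C|t-t'|^{-\beta_j}$. Applying this in each variable gives
\[
\big|\E[\xi_j^{T,M}(t)\,\xi_j^{T,M'}(t')]\big|\le C|t-t'|^{-\beta_j},\qquad 1\le M,M'\le\infty .
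\]
For $t\ne t'$, these covariances tend to $|t-t'|^{-\beta_j}$ when $T\to\infty$ and then $M,M'\to\infty$. For a monomial $\theta^\bn$ of $Q$, let
\[
U_\bn^{T,M}(s)=\int_0^s\wick{\prod_j\xi_j^{T,M}(t)^{n_j}}\,dt .
\]
By Wick's formula, $\E[U_\bn^{T,M}(s)U_\bn^{T,M'}(s)]$ is $\bn!$ times the integral of a product of such covariances. The product is dominated by the integrable function $C|t-t'|^{-\kappa}$. Dominated convergence gives
\[
\lim_{M\to\infty}\lim_{T\to\infty}\E\big|U_\bn^{T,M}(s)-U_\bn^{T,\infty}(s)\big|^2=0 .
\]
The same computation shows that the approximations in Definition \ref{limit} are Cauchy in $L^2$. Their limits are orthogonal for distinct $\bn$, with $\Var\mathcal X_\bn(s)=2\,\bn!\,s^{2-\kappa}/((1-\kappa)(2-\kappa))$. As $W<\infty$, the process $\mathcal X_Q$ is well defined.

For fixed $M$, $U^{T,M}_\bn(s)$ is a Wick polynomial in finitely many Gaussian variables, whose covariances converge to those of the $\zeta_j^M$. Hence
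\[
U_\bn^{T,\infty}(s)=T^{\kappa/2-1}\int_0^{sT}H_\bn(\xi(t))\,dt\ \xrightarrow{\ d\ }\ \mathcal X_\bn(s),
\]
jointly for finitely many $\bn$ and $s$.

Remove from $T^{\kappa/2-1}\mathcal C_{sT}(u)$ the terms indexed by a finite set $\mathcal N$ of monomials of $Q$. By orthogonality and Step 2, the variance of what remains tends to
\[
\frac{2s^{2-\kappa}}{(1-\kappa)(2-\kappa)}\Big(W-\sum_{\bn\in\mathcal N}\bn!f_\bn^2\Big),
\]
which can be made arbitrarily small. This proves convergence to $\mathcal X_Q$.

Finally, apply Lemma \ref{converse} to a constant family. It shows that $\mathcal X_Q(1)$ is Gaussian only if $Q$ is linear, that is, only if $\mathcal I=\{0\}$ and $u\ne0$. The converse is clear.\qed

\appendix

\section{Measurability and integrability}\label{app-int}

We prove Lemma \ref{mean}. A general Kac--Rice formula for $C^1$ fields is given in \cite{AAL}, and moment bounds for smoother fields in \cite{GS}. The direct argument below does not require $u$ to be a regular value. We omit the time variable.

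\emph{Measurability.} For compact $U\subset\Sp$, the map $f\mapsto\mathcal H^1(U\cap f^{-1}(u))$ is Borel on $C^1(\Sp)$. Indeed, the infimum of the sum of diameters over finite open covers of mesh at most $\eta$ is upper semicontinuous in $f$, and increases to $\mathcal H^1$ as $\eta\downarrow0$. The harmonic coefficients are continuous and separate the points of the Polish space $C^1(\Sp)$, so they generate its Borel $\sigma$-field. This gives $F$, and the joint measurability of $\mathcal L_u$.

\emph{The mean.} Fix $\ell\ge1$ in $\Nt$, with $\ell\ge2$ if possible. Cut $\Sp$ into finitely many small closed triangles. By Fubini's theorem, the level set a.s.\ meets their edges in a set of length zero. For each triangle $U$, choose $Y\in E_\ell$ of unit norm that is positive near $U$. Then, near $U$,
\[
X:=\frac{Z+h-u}Y=a+X',
\]
where $a=\int_{\Sp}ZY$ is a nondegenerate Gaussian variable independent of the $C^1$ field $X'$. Let $N(v)=\mathcal H^1(U\cap\{X'=v\})$. The coarea formula gives $\int_\R N=\int_U|\nabla X'|$, which has finite mean, and
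\[
N_\epsilon:=\frac1{2\epsilon}\int_U\mathbf 1_{\{|X|\le\epsilon\}}|\nabla X|\,dx=\frac1{2\epsilon}\int_{-a-\epsilon}^{-a+\epsilon}N(v)\,dv .
\]
Local averages of an integrable function converge to it a.e.\ and in $L^1(\R)$, and $a$ has a bounded density. So $N_\epsilon$ converges a.s.\ and in $L^1$ to $N(-a)=\mathcal H^1(U\cap\{Z+h=u\})$. On $\{X=0\}$ we have $\nabla X=(\nabla Z+\nabla h)/Y$, and the density of $X(x)$ at zero is $Y(x)\phi(u-h(x))$. Taking expectations and letting $\epsilon\to0$,
\[
\E N(-a)=\int_U\phi(u-h)\,\E|\nabla Z+\nabla h|\,dx .
\]
The mean of the Rice distribution is $\E|\nabla Z+v|=\frac12\sqrt{\pi\Lambda}\,\Psi(|v|^2/\Lambda)$. Summing over the triangles proves \eqref{Phi}.

\emph{The third moment.} If $\Nt\subset\{0,1\}$, the level curves are circles, of length at most $2\pi$. Otherwise $\ell\ge2$. Take $h=0$. For $x_1,x_2,x_3\in U$, let $d_{ik}$ be their distances, and let $\mu$ and $\Sigma$ be the mean and covariance of $(X(x_i))_{i\le3}$. We claim that, if $U$ is small enough,
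\begin{equation}\label{det}
\sqrt{\det\Sigma}\ge c\,d_{12}d_{13}d_{23}.
\end{equation}
Use coordinates $x=(\zeta,z)\in\mathbb C\times\R$ with $x_1=(0,1)$. The functions $g_i=\zeta^iP_\ell^{(i)}(z)$, $i=0,1,2$, are complex harmonics of degree $\ell$, and
\[
\det\big(g_i(x_k)\big)=\zeta_2\zeta_3P'_\ell(z_2)P'_\ell(z_3)\big(\omega(x_3)-\omega(x_2)\big),\qquad\omega=\zeta\,\frac{P''_\ell(z)}{P'_\ell(z)} .
\]
Since $P'_\ell(1)$ and $P''_\ell(1)$ are positive, $\zeta$ and $\omega$ are bi-Lipschitz near $x_1$. So this determinant has modulus at least $c\,d_{12}d_{13}d_{23}$. By Cauchy--Binet and Cauchy--Schwarz, its squared modulus is at most $C\det(P_\ell(\langle x_i,x_k\rangle))$. The covariance matrix of $(Z(x_i))$ dominates a positive multiple of $(P_\ell(\langle x_i,x_k\rangle))$, and $Y$ is bounded. This proves \eqref{det}.

Condition on $(X(x_i))_{i\le3}=v$ and put $\varrho=|\Sigma^{-1/2}(v-\mu)|$. By Gaussian regression, the conditional mean of $\prod_i|\nabla X(x_i)|$ is at most $C(1+\varrho^3)$. The density at $v$ is $(2\pi)^{-3/2}(\det\Sigma)^{-1/2}e^{-\varrho^2/2}$. Therefore, uniformly in $\epsilon$,
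\[
\E N_\epsilon^3\le C\int_{U^3}\frac{dx_1dx_2dx_3}{d_{12}d_{13}d_{23}}\le C\int_{U^3}\frac{dx_1dx_2dx_3}{(d_{12}d_{13})^{3/2}}<\infty .
\]
The second inequality uses the arithmetic--geometric mean inequality and symmetry. Fatou's lemma completes the proof.\qed

\section{Tightness}\label{app-tight}

Let Assumption \ref{power} hold. Recall that $V$ is regularly varying of index $\gamma=\max(2-\kappa,1)$, and that $V(t)\le R(0)t^2$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give, for any $0<\gamma'<\gamma$,
\begin{equation}\label{potter}
V(aT)/V(T)\le Ca^{\gamma'},\qquad0<a\le1,\quad T\ge1 .
\end{equation}
If $\kappa<1$, take $\gamma'>1$ and apply Kolmogorov's criterion.

Let $\kappa\ge1$. We adapt the Malliavin calculus argument of Nourdin and Nualart \cite{NN}. Since $\beta_\ell\ge1/2$ for all $\ell\ne\ell_\circ$, we have $\inf\beta_\ell>0$. So $\bar r=\sup_\ell|r_\ell|$ belongs to $L^N(\R)$ for some integer $N$. Write $F-\E F=G_0+G$, where $G=\sum_{q\ge N}F[q]$. By Lemma \ref{mean} and hypercontractivity, $G\in L^3$.

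On the sum of the chaoses of order at least $N$, define the $L^2$ isometry
\[
\mathcal RY=\sum_{q\ge N}\big(q(q-1)\cdots(q-N+1)\big)^{-1/2}\,\mathsf D^NY[q],
\]
and let $\mathcal R$ vanish on the lower chaoses. For $1<s<\infty$, Meyer's inequality states that $\|\mathsf D^NY\|_s\le C\|(-\mathsf L)^{N/2}Y\|_s$. Meyer's multiplier theorem states that a chaos multiplier is bounded on $L^s$ if, for large $q$, it is a function of $1/q$ analytic at zero. See \cite[Theorems 1.5.1 and 1.4.2]{Nu}. Together they show that $\mathcal R$ is bounded from $L^s$ to $L^s(\mathfrak H^{\otimes N})$. By the isometry and duality, also $\|Y\|_3\le C\|\mathcal RY\|_3$ when $Y$ has no component of order below $N$.

The variable $U(t)=\mathcal R[G(\xi(t))]$ takes values in $\mathfrak H_t^{\otimes N}$, where $\mathfrak H_t$ is the closed span of the $\xi_j(t)$. The orthogonal projection from $\mathfrak H_t$ to $\mathfrak H_{t'}$ has norm $\bar r(t-t')$. Hence
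\[
\Big\|\int_a^bU(t)\,dt\Big\|^2_{\mathfrak H^{\otimes N}}\le\int_{[a,b]^2}\bar r(t-t')^N\,\|U(t)\|\,\|U(t')\|\,dt\,dt' .
\]
Taking $L^{3/2}$ norms, we get $\|\int_a^bG(\xi(t))\,dt\|_3^2\le C(b-a)\|G\|_3^2$. For $G_0$, use hypercontractivity and \eqref{potter} with $\gamma'=3/4$. Since $V(T)\ge cT$, the two bounds give
\[
\E\bigg|\frac{\mathcal C_{tT}(u)-\mathcal C_{sT}(u)}{\sqrt{V(T)}}\bigg|^3\le C|t-s|^{9/8},\qquad s,t\in[0,1],\quad T\ge1 .
\]
Kolmogorov's criterion gives tightness.\qed

\end{document}
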